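\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sR}{\mathsf R}
\newcommand{\sw}{\mathsf w}
\newcommand{\one}{\mathbf 1}

\title{On the reach of finite-order tests for the Guest--Hutchinson modes of the Kagome lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Guest--Hutchinson (GH) mode is a periodic displacement of a lattice that preserves its spring lengths to first order. For the Kagome lattice, Li and Kohn found a second-order condition that a GH mode must satisfy in order to come from a periodic mechanism, and showed that it is sufficient for periods one and two. This paper asks: (1) for which periods is that condition sufficient? and (2) can a test of some fixed higher order be sufficient for all periods? We prove that the condition is sufficient for period $N$ if and only if $N\in\{1,2,4\}$. We also prove that no test of fixed order is sufficient: for every $n$, some GH mode extends to order $n$ but comes from no periodic mechanism of any period. Finally, we determine exactly which three-periodic GH modes come from three-periodic mechanisms.
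\end{abstract}

\section{Introduction}

The Kagome lattice is a planar network of springs that form corner-sharing equilateral triangles. Much of its interest as a metamaterial is due to its \emph{mechanisms}, the motions that stretch no spring. Their linear counterparts are the \emph{Guest--Hutchinson (GH) modes} \cite{GH,HF}. These are easy to list: the $N$-periodic ones form a space of dimension $3N-2$. It is much harder to tell which of them are velocities of actual mechanisms.

Li and Kohn \cite{LK} proved that such a mode must satisfy a system of quadratic equations, which they called the \emph{consistency condition}. Their explicit mechanisms show that the condition is sufficient when $N\le2$, and for modes that have period one in a lattice direction. For a non-degenerate Maxwell lattice they also proved that a GH mode comes from a mechanism when the space of GH modes is one-dimensional, and they pointed out that new conditions may appear at higher order otherwise. Their later paper \cite{LK2} notes that no classification of the mechanisms of the Kagome lattice is known.

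Two questions remain: (1) for which $N$ is the consistency condition sufficient? (2) where it fails, can it be repaired by expanding to some higher order that does not depend on $N$? We answer both. Our results, stated precisely in section \ref{sec:statements}, are these:
\begin{enumerate}[(a)]
\item The consistency condition is sufficient for $N=1,2,4$ and for no other $N$. For every other $N$, some $N$-periodic mode satisfies it but comes from no periodic mechanism, even one of larger period.
\item No test of bounded order is sufficient. When $8\mid N$, the order needed grows at least like $\log_2N$.
\item The three-periodic GH modes that come from three-periodic mechanisms form exactly three planes and $55$ lines.
\end{enumerate}

We comment briefly on related work and on the origins of the methods.
\begin{itemize}
\item The description of GH modes by straight lines of springs is well known \cite{HF,Lub,LK}. The isotropy of periodic mechanisms, which we rederive in section \ref{sec:exact}, is due to \cite{LK2}. Mechanisms with larger unit cells were studied by Kapko, Treacy, Thorpe and Guest \cite{KTTG}. We do not claim that every individual mechanism below is new; the point of (c) is that the list is complete.
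\item The consistency condition is a case of the second-order stress test of Connelly and Whiteley \cite{CW}. Higher-order flexes of finite frameworks are discussed in \cite{CS,GHT}. The cusp mechanism of \cite{CS} shows that a motion need not have a nonzero initial velocity, so we prove our negative results for limiting directions, and not only for velocities.
\item The use of symmetry to produce finite motions follows \cite{KG,RSW}. The row-by-row construction in section \ref{sec:words} extends the layering idea of \cite{LK}. The words used there are modelled on the Thue--Morse words and on the semigroup laws that Mal'cev and Neumann--Taylor found for nilpotent groups \cite{NT}.
\end{itemize}

Section \ref{sec:prelim} reduces the problem to an equation for one scalar per triangle. Sections \ref{sec:three}, \ref{sec:four} and \ref{sec:odd} treat period three, period four and the odd periods $N\geq5$. Section \ref{sec:words} treats the multiples of eight and proves (b). Section \ref{sec:end} completes the proof of (a) and says what is left open. Two calculations are deferred to appendices.

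\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Definitions and main results}\label{sec:statements}

All springs have length $1$. An \emph{$N$-periodic deformation} is a map $u(x)=Fx+\tilde u(x)$ on the nodes, where $\tilde u$ is periodic on the $N\times N$ supercell. We take $F$ symmetric to remove rigid rotations. A smooth family $u(\cdot,t)$ of such maps with $u(x,0)=x$ is a \emph{mechanism} if it preserves all spring lengths, and a \emph{flex of order $n$} if the lengths are $1+O(t^{n+1})$. A GH mode is a periodic displacement, taken modulo translations, that preserves the lengths to first order. It \emph{comes from} a mechanism or a flex if it is the initial velocity of that family.

We call a nonzero GH mode \emph{blocked} if, for every $K$, the following is impossible: a sequence of $K$-periodic length-preserving deformations tends to the identity, and the rotation angles of its triangles converge, after rescaling, to the infinitesimal rotation angles of the mode. A blocked mode comes from no periodic mechanism of any period.

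\begin{theorem}\label{thm:main}
If $N\in\{1,2,4\}$, every $N$-periodic GH mode that satisfies the consistency condition comes from an $N$-periodic mechanism. For every other $N\geq 1$, some $N$-periodic GH mode satisfies the consistency condition and is blocked.
\end{theorem}

\begin{theorem}\label{thm:order}
Let $n\ge2$, and let $N\ge 6\cdot2^n$ be a multiple of $8$. Then some $N$-periodic GH mode comes from an $N$-periodic flex of order $n$ and is blocked. For $n=2$ the same holds with $N=8$.
\end{theorem}

\begin{theorem}\label{thm:three}
The three-periodic GH modes that satisfy the consistency condition form a line, three planes, and a three-dimensional cone over a torus. Those that come from three-periodic mechanisms form the line, the three planes, and exactly $54$ lines of the cone. The cone contains blocked modes.
\end{theorem}

\subsection{The exact equations}\label{sec:exact}

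Identify the plane with $\mathbb C$. Let $\omega=e^{2\pi\ii/3}$, $d_r=\omega^{r-1}$ and $\ell_r(x)=-\im(\bar d_rx)/\sqrt3$ for $r=1,2,3$. The springs lie on the lines $\ell_r\in\mathbb Z+\frac12$. We label a triangle by its three lines:
\[
v=(v_1,v_2,v_3)=(i,j,k)\in(\mathbb Z+\tfrac12)^3,\qquad i+j+k=\sigma/2,\quad \sigma=\pm1 .
\]
Its counterclockwise edges are $\sigma d_1,\sigma d_2,\sigma d_3$. Lattice translations are integer triples with sum zero. Moving along the line $\ell_1=i$ in the direction $d_1$, we reach the next triangle by $j\mapsto j+1$ if $\sigma=-1$, and by $k\mapsto k-1$ if $\sigma=1$. The rules for the other directions follow by cyclic permutation.

Fix a period. For a periodic function $f$ on the triangles, $\av f$ is its average. Its average along the lines of direction $d_r$ is $\av f_r$, a function of $v_r$. Let
\[
V=\{a_i+b_j+c_k\},\qquad W=V^\perp=\{f:\av f_1=\av f_2=\av f_3=0\},
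\]
where $a,b,c$ are periodic, and let $\Pi_V,\Pi_W$ be the orthogonal projections. For $f\in W$ define $J_rf$ by
\begin{equation}\label{eq:J}
J_rf(v')-J_rf(v)=\tfrac12\big(f(v)+f(v')\big),\qquad \av{J_rf}_r=0,
\end{equation}
where $v'$ follows $v$ in the direction $d_r$. Put $J=J_1+J_2+J_3$. Summation by parts gives
\begin{equation}\label{eq:skew}
\av{g\,Jf}=-\av{f\,Jg}\qquad(f,g\in W).
\end{equation}

Consider a periodic length-preserving deformation near the identity. It rotates each triangle by a small angle $\theta(v)$. Adding up the edges along a line gives $Fd_r=d_r\av{e^{\ii\theta}}_r$, so $F$ is multiplication by $\av{e^{\ii\theta}}$. Since $F$ is symmetric, it is the scalar $\lambda=\av{\cos\theta}$, and $\lambda<1$ unless the deformation is a translation. We introduce scaled variables by
\[
\lambda=\sqrt{1-3t^2},\qquad \sin\theta=-\sqrt3\,t\,\sigma\varphi,\qquad \tilde u\cdot d_r=-\tfrac32\,t\,\xi_r .
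\]
Here $\xi_r$ is recorded at the nodes of the lines of direction $d_r$. Each node lies on two lines, so the $\xi_r$ are free coordinates for $\tilde u$.

On a triangle, the gradient of the affine interpolant of $\tilde u$ is determined by its three tangential increments and its curl. For a rotation by $\theta$ these are $\cos\theta-\lambda$ and $2\sin\theta$. By Stokes' theorem, the curl is $4\sigma/\sqrt3$ times the sum of the three edge averages of $\tilde u\cdot d_r$. Write $\xi_r^-,\xi_r^+$ for the values at the two ends of an edge, ordered along $d_r$. Then, for small $t\neq0$, the deformation rotates every triangle by $\theta$ exactly when
\begin{equation}\label{eq:nodal}
\xi_r^+-\xi_r^-=t\,q_t(\varphi)\quad(r=1,2,3),\qquad \varphi=\sum_r\tfrac12(\xi_r^++\xi_r^-)
\end{equation}
on every triangle, where
\[
q_t(\varphi)=\frac{2(\varphi^2-1)}{\sqrt{1-3t^2}+\sqrt{1-3t^2\varphi^2}}=\varphi^2-1+\tfrac34t^2(\varphi^4-1)+O(t^4).
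\]
Eliminating the $\xi_r$ gives the equivalent system $q_t(\varphi)\in W$, $\varphi-tJq_t(\varphi)\in V$. We write it as
\begin{equation}\label{eq:Phi}
\Phi(t,\varphi):=\Pi_Vq_t(\varphi)+\Pi_W\big(\varphi-tJ\,\Pi_Wq_t(\varphi)\big)=0 .
\end{equation}

For a GH mode, the tangential displacement is constant along each line. By the same use of Stokes' theorem, its infinitesimal rotation angles are $\sigma\phi$ with $\phi\in V$. This identifies the GH modes with $V$. The displacement difference along a spring has modulus $|\phi|$. The consistency condition of \cite{LK} asks that the squares of these differences have the same sum on parallel lines, so it reads
\[
\phi^2-\av{\phi^2}\in W .
\]
We call such a mode \emph{consistent}, and \emph{normalized} if $\av{\phi^2}=1$. The normalized consistent modes are the solutions of $\Phi(0,\phi)=0$. An analytic curve of solutions $(t,\varphi(t))$ through $(0,\phi)$ gives a mechanism from which $\phi$ comes. Conversely, since $3t^2\sim\av{\theta^2}$, a normalized mode that is not blocked is the limit of $K$-periodic solutions $(t_\nu,\varphi_\nu)\to(0,\phi)$ with $t_\nu\ne0$, for some $K$.

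The derivative of $\Phi(0,\cdot)$ at $\phi$ is $\psi\mapsto2\Pi_V(\phi\psi)+\Pi_W\psi$. Its kernel is
\[
\cK(\phi)=\{\psi\in V:\phi\psi\in W\},
\]
and its image is the common null space of the functionals
\begin{equation}\label{eq:coker}
y\mapsto\av{(\psi-2\phi\psi)\,y},\qquad\psi\in\cK(\phi).
\end{equation}
Every $\psi\in\cK(\phi)$ has mean zero, because $\av\psi=\av{\psi\phi^2}=\av{(\phi\psi)\phi}=0$.

Finally, write $\phi=m+a_i+b_j+c_k$ with $a,b,c$ of mean zero, and put
\begin{equation}\label{eq:P}
P=\tfrac13\av{\phi^3}=\tfrac13m^3+m\av{a^2+b^2+c^2}+\tfrac13\av{a^3+b^3+c^3}+2\av{a_ib_jc_k}.
\end{equation}
The consistent modes are the critical points of $P$ at fixed $m$, and the elements of $\cK(\phi)$ are null vectors of its Hessian.

\subsection{Three tools}

The first lemma produces mechanisms. The words \emph{odd} and \emph{even} refer to the point reflection $v\mapsto-v$.

\begin{lemma}\label{lem:extend}
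A normalized consistent mode $\phi$ comes from a mechanism of the same period in each of the following cases.
\begin{enumerate}[(a)]
\item $\phi$ depends on only one of $i,j,k$.
\item $\cK(\phi)=\{0\}$.
\item $\phi$ is odd and is invariant under a group $\Gamma$ of translations containing the periods, and $\psi\mapsto\Pi_V(\phi\psi)$ maps the odd $\Gamma$-invariant elements of $V$ onto the even ones.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), $\phi^2=1$, so $\Phi(t,\phi)=0$ for all $t$; these are the layered mechanisms of \cite{LK}. Case (b) is the implicit function theorem. For (c), note that $J$ changes parity. So $\Phi$ maps odd $\Gamma$-invariant functions into the $\Gamma$-invariant part of $V_{\rm even}\oplus W_{\rm odd}$. By hypothesis the derivative of this restricted map is onto, and the implicit function theorem applies.
\end{proof}

The second lemma is a form of Lyapunov--Schmidt reduction.

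\begin{lemma}\label{lem:LS}
Let $\Psi(t,x)$ be an analytic map from an open subset of $\mathbb R\times\mathbb R^d$ to $\mathbb R^d$. Suppose that $\Psi(0,\cdot)$ vanishes on an analytic manifold $\cM$, with $\ker D_x\Psi(0,p)=T_p\cM$ for $p\in\cM$. Suppose also that an analytic family $x(t,p)$ satisfies
\[
x(0,p)=p,\qquad\Psi(t,x(t,p))=t^nR(p)+O(t^{n+1}),\qquad n\ge1 .
\]
Let $\bar R(p)$ be the class of $R(p)$ in the cokernel of $D_x\Psi(0,p)$.
\begin{enumerate}[(a)]
\item If $(0,p_0)$ is a limit of zeros of $\Psi$ with $t\ne0$, then $\bar R(p_0)=0$.
\item If $p_0$ is a nondegenerate zero of $\bar R$, then an analytic curve of zeros $(t,x(t))$ passes through $(0,p_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a complement of $T_{p_0}\cM$. By the inverse function theorem, the zeros in (a) have the form $x(t,p)+e$ with $p\to p_0$ and $e\to0$ in $E$. Then
\[
0=t^n\big(R(p_0)+o(1)\big)+\big(D_x\Psi(0,p_0)+o(1)\big)e .
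\]
The derivative is injective on $E$, so $e=O(t^n)$. Dividing by $t^n$ and passing to a subsequential limit proves (a).

For (b), substitute $x=x(t,p)+t^ne$ and divide by $t^n$. We get $R(p)+D_x\Psi(0,p)e+O(t)=0$. At $t=0$ this has a regular solution $(p_0,e_0)$, and the implicit function theorem applies.
\end{proof}

The third lemma lets us exclude mechanisms of larger period.

\begin{lemma}\label{lem:period}
Let $\phi$ be $N$-periodic, let $N\mid K$, and let $(t_\nu,\varphi_\nu)\to(0,\phi)$ be $K$-periodic solutions of \eqref{eq:Phi}.
\begin{enumerate}[(a)]
\item Suppose that $p\mid N$ and that the translation $g=(p,-p,0)$ fixes $\phi$ but moves infinitely many $\varphi_\nu$. Then there is a nonzero $K$-periodic $\psi=f_i+h_j$ with $\phi\psi\in W$, where $f$ and $h$ have mean zero on each residue class modulo $p$.
\item If the line averages $\av\phi_r$ never vanish, then $\varphi_\nu$ is $N$-periodic for large $\nu$.
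\end{enumerate}
\end{lemma}

\begin{proof}
Both $\varphi_\nu$ and $\varphi_\nu\circ g$ solve \eqref{eq:Phi}. So a subsequence of their normalized differences converges to a nonzero $\psi\in V$ with $\phi\psi\in W$. The average of $\psi$ over the powers of $g$ is zero. Subtracting this average term by term from $\psi=a_i+b_j+c_k$ gives the form in (a).

For (b), apply (a) with $p=N$. Since $\phi$ is $N$-periodic along each line, $\av{\phi h_j}_1=0$. Hence $0=\av{\phi\psi}_1=f_i\av\phi_1$, so $f=0$. Likewise $h=0$, a contradiction. The same argument applies to the translation $(0,N,-N)$.
\end{proof}

\section{The three-periodic GH modes}\label{sec:three}

This section proves Theorem \ref{thm:three}. We first solve the consistency condition and then apply Lemma \ref{lem:LS} at the next order.

\subsection{The consistent modes}

Let $e_r=\exp(2\pi\ii v_r/3)$, so that $e_r^3=-1$ and $e_1e_2e_3=e^{\ii\pi\sigma/3}$. A three-periodic mode is $\phi=m+2\re\sum_r\alpha_re_r$. Put $X_n=\sum_r\omega^{nr}\alpha_r$ for $n\in\mathbb Z/3$. Then $X_0X_1X_2=\sum\alpha_r^3-3\alpha_1\alpha_2\alpha_3$, and \eqref{eq:P} becomes
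\[
P=\tfrac13m^3+\tfrac23\Big(m\sum_n|X_n|^2-\re(X_0X_1X_2)\Big).
\]
The consistency condition is therefore $2m\bar X_n=X_{n+1}X_{n+2}$ for all $n$. Its solutions are:
\begin{itemize}
\item the line $X_0=X_1=X_2=0$;
\item the three planes on which $m$ and two of the $X_n$ vanish;
\item the cone $X_n=2me^{\ii\vartheta_n}$ with $\vartheta_0+\vartheta_1+\vartheta_2\equiv0\pmod{2\pi}$.
\end{itemize}
The line comes from a mechanism by Lemma \ref{lem:extend}(a).

For the planes we use the fact that
\begin{equation}\label{eq:sigmaV}
\sigma V\subset W,\qquad J(\sigma V)=0 .
\end{equation}
Indeed, for $g=g(i)$, \eqref{eq:J} gives $J_1(\sigma g)=0$ and $J_3(\sigma g)=-J_2(\sigma g)=\frac12(g-\av g)$.

The translation $(1,2,-3)$ permutes the planes, so we may take $\alpha_1=\alpha_2=\alpha_3$. The numbers $-e_r$ are cube roots of unity with product $\omega^{-\sigma}$. Thus they are $\omega^l,\omega^l,\omega^{l-\sigma}$ in some order, and
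\[
e_1+e_2+e_3=-\sqrt3\,\ii\,\sigma\chi,\qquad \chi=\omega^{l-\sigma}.
\]
Since $\chi$ takes only three values, every real function of $\chi$ is a constant plus an element of $\sigma V$. Let $\phi$ be a normalized mode in the plane. The implicit function theorem gives $\kappa(t)$ with $\kappa(0)=1$ and $\av{q_t(\kappa\phi)}=0$. Then $q_t(\kappa\phi)$ is a function of $\chi$ with mean zero, so it lies in $\sigma V$. By \eqref{eq:sigmaV}, $\Phi(t,\kappa\phi)=0$. So every mode in the planes comes from a mechanism.

\subsection{The third-order obstruction on the cone}

On the cone $\av{\phi^2}=9m^2$. Its lines are thus parametrized by the torus $\cM$ of normalized modes with $m=\frac13$. A null vector $\delta X_n=X_n\delta_n$ of the Hessian satisfies $\bar\delta_n=\delta_{n+1}+\delta_{n+2}$. This forces $\re\delta_n=0$ and $\sum\delta_n=0$, so $\cK(\phi)=T_\phi\cM$.

Apply Lemma \ref{lem:LS} to $\Phi$ with $x(t,\phi)=\phi$ and $n=1$. By \eqref{eq:coker}, the obstruction $\bar R$ is the one-form
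\[
\Theta=\av{df\;Jf},\qquad f=\phi^2-1=\Pi_W(\phi^2),
\]
on $\cM$. The products $e_r^2$ and $e_re_{r+1}$ have real and imaginary parts in $V+\sigma V$. By \eqref{eq:skew} and \eqref{eq:sigmaV}, we may therefore replace $f$ by $4\re G$, where
\[
G=\sum_r\alpha_r\bar\alpha_{r+1}\,g_r,\qquad g_r=e_r\bar e_{r+1}\quad(r\in\mathbb Z/3).
\]
Since $g_{r+1}=\omega^\sigma g_r$, we have $G=F_\sigma g_0$ with
\[
F_\sigma=\sum_r\omega^{\sigma r}\alpha_r\bar\alpha_{r+1}=\tfrac13\sum_n\omega^nX_{n+\sigma}\bar X_n .
\]

Each step in the direction $d_r$ multiplies $g_{r+1}$ by $\omega$ and $\sigma g_{r+1}$ by $-\omega$. So $J_r$ multiplies these two functions by $-\ii/(2\sqrt3)$ and $3\ii/(2\sqrt3)$ respectively. It follows that
\[
J_rG=\frac{\ii}{2\sqrt3}\big(F_\sigma-2\omega^{2(r+1)\sigma}F_{-\sigma}\big)g_0,\qquad JG=\frac{\sqrt3\,\ii}{2}\,G .
\]
As $g_0^2$ has mean zero on each of the sets $\sigma=\pm1$, we get $\Theta=2\sqrt3\,\im(\bar F_+dF_++\bar F_-dF_-)$.

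Put $\beta_n=\vartheta_{n+1}-\vartheta_n$. Up to constant factors of equal modulus, $F_\pm=\sum_n\omega^ne^{\pm\ii\beta_n}$. Hence $\Theta$ is a nonzero constant multiple of
\[
-\sum_n\sin(\beta_n-\beta_{n-1})\,(d\beta_n+d\beta_{n-1})=\sum_n\sin(3\vartheta_n)\,(d\vartheta_{n+1}-d\vartheta_{n-1}).
\]
On $\cM$, this form vanishes exactly when
\[
\sin3\vartheta_0=\sin3\vartheta_1=\sin3\vartheta_2 .
\]
The first equality means $3\vartheta_0\equiv3\vartheta_1$ or $3\vartheta_2\equiv\pi$, and similarly for the other pairs. So $(3\vartheta_n)$ is one of six points: $(0,0,0)$, $\pm\frac{2\pi}3(1,1,1)$, or a permutation of $(0,\pi,\pi)$. Multiplication by $3$ on the torus is nine-to-one, which gives $54$ zeros.

At these zeros $\sum_n1/\cos3\vartheta_n$ equals $3$, $-6$ or $-1$. It is never $0$, so the linearized equations, together with $\sum d\vartheta_n=0$, have only the trivial solution. All the zeros are thus nondegenerate. By Lemma \ref{lem:LS}, these $54$ modes come from three-periodic mechanisms, and no other point of $\cM$ is a limit of three-periodic solutions.

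At $\vartheta=0$ the line averages of $\phi$ are $\frac13$ and $\pm1$. So nearby points of $\cM$ also have nonzero line averages. By Lemma \ref{lem:period}(b), those with $\Theta\ne0$ are blocked. This proves Theorem \ref{thm:three}.

\section{The four-periodic GH modes}\label{sec:four}

\begin{proposition}\label{prop:four}
For $N\in\{1,2,4\}$, every consistent $N$-periodic mode comes from an $N$-periodic mechanism.
\end{proposition}

\begin{proof}
The cases $N\le2$ are in \cite{LK}, so let $N=4$. On $\mathbb Z+\frac12$ define the $\pm1$-valued functions
\begin{equation}\label{eq:zeta}
\zeta_i=\sqrt2\cos(\pi i/2),\qquad\eta_i=\sqrt2\sin(\pi i/2).
\end{equation}
Write $\phi=m+\sum_r(x_r\zeta+y_r\eta+h_r\zeta\eta)(v_r)$ and $Z_r=x_r+\ii y_r$. Then
\[
P=\tfrac13m^3+m\sum_r(|Z_r|^2+h_r^2)+\sum_rh_r\im Z_r^2+\re(Z_1Z_2Z_3).
\]
The consistency condition is
\begin{equation}\label{eq:four}
2mh_r+\im Z_r^2=0,\qquad 2mZ_r+2\ii h_r\bar Z_r+\overline{Z_{r+1}Z_{r+2}}=0 .
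\end{equation}
In particular, if one $Z_r$ vanishes, then at least two do.

\emph{The case $m\ne0$.} If $Z_1=Z_2=0$, then $h_1=h_2=0$ and Lemma \ref{lem:extend}(a) applies. If $Z_1Z_2Z_3\ne0$, we show in Appendix \ref{app:four} that the Hessian of $P$ is nonsingular. Then Lemma \ref{lem:extend}(b) applies.

\emph{The case $m=0$.} Now each $Z_r$ is real or imaginary. If none vanishes, the second equation in \eqref{eq:four} shows that their product is imaginary, so one or three of them are imaginary. Shifting $v_r$ by one multiplies $Z_r$ by $\pm\ii$. After a translation we may therefore assume that all $x_r=0$. The same is true if two of the $Z_r$ vanish. So $\phi$ is odd.

The even elements of $V$ are spanned by $1$ and the $\zeta(v_r)$. On odd modes,
\[
\Pi_V(\phi^2)=\av{\phi^2}+\sum_r(2h_ry_r-y_{r+1}y_{r+2})\,\zeta(v_r).
\]
We check that the derivative of this map is onto, as Lemma \ref{lem:extend}(c) requires. The direction $\phi$ always supplies the constants. If $y_1y_2y_3\ne0$, varying the $h_r$ supplies the rest. If $y_1=y_2=0\ne y_3$, include $(2,-2,0)$ in $\Gamma$. Then only $1$ and $\zeta(v_3)$ remain, and it suffices to vary $h_3$. If all $y_r=0$, let $\Gamma$ consist of the translations of period two. Then only the constants remain.
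\end{proof}

\section{Odd periods: an obstruction at fourth order}\label{sec:odd}

Let $N\ge5$ be odd. Let $\epsilon$ be the $N$-periodic sequence with $\epsilon_i=(-1)^{i-1/2}$ for $0<i<N$. It is even and has mean $1/N$. It alternates in sign, except that $\epsilon_{-1/2}=\epsilon_{1/2}=1$.

\begin{proposition}\label{prop:odd}
The mode $3\epsilon_i+6\epsilon_j-2\epsilon_k$ is consistent and blocked.
\end{proposition}

We place this mode on a circle of consistent modes and compute the obstruction along the circle.

\subsection{A circle of consistent modes}

Put $E_r=\epsilon_{v_r}$ and $E=(E_1,E_2,E_3)$. Along the line $\ell_1=i$, each $j$ occurs with the two values $k=-i-j\pm\frac12$. So for every $N$-periodic $g$,
\begin{equation}\label{eq:conv}
\av{g_j\epsilon_k}_1=\av{\epsilon_jg_k}_1=g_{-i}/N .
\end{equation}
For $\mathbf x=(\alpha,\beta,\gamma)$ and $\phi=\mathbf x\cdot E$, this gives
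\[
\av{\phi^2}_r=|\mathbf x|^2+\tfrac2N(\alpha\beta+\beta\gamma+\gamma\alpha)E_r .
\]
Hence $\phi$ is normalized and consistent on the circle
\begin{equation}\label{eq:circle}
\alpha+\beta+\gamma=1,\qquad\alpha\beta+\beta\gamma+\gamma\alpha=0 .
\end{equation}
This circle contains $\frac17(3,6,-2)$. Put
\[
\mu=\alpha\beta\gamma,\qquad\mathbf y=\big(\alpha(\beta-\gamma),\ \beta(\gamma-\alpha),\ \gamma(\alpha-\beta)\big),\qquad\Delta=\mathbf x\cdot\mathbf y=(\alpha-\beta)(\beta-\gamma)(\alpha-\gamma).
\]
A prime denotes differentiation along the tangent field $\mathbf x'=(\beta-\gamma,\gamma-\alpha,\alpha-\beta)$. On the circle,
\begin{equation}\label{eq:ids}
\Delta^2=-4\mu-27\mu^2,\qquad\mu'=\Delta,\qquad\Delta'=-2-27\mu,\qquad\mathbf x'\cdot\mathbf y=-9\mu .
\end{equation}
Let $\cM$ be the part of the circle where $\mu\ne0$. We claim that $\cK(\phi)=T_\phi\cM$ there.

Let $\psi=\sum_rf_r(v_r)$, where $\mathbf f=(f_1,f_2,f_3)$ has mean zero. By \eqref{eq:conv}, the value of $N\av{\phi\psi}_r$ at $v_r=i$ is the $r$th component of
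\begin{equation}\label{eq:hess}
D\,\mathbf f(i)+B\,\mathbf f(-i)+\mathbf c,\qquad B=\begin{pmatrix}0&\gamma&\beta\\ \gamma&0&\alpha\\ \beta&\alpha&0\end{pmatrix}.
\end{equation}
Here $D=\operatorname{diag}(n\alpha+\beta+\gamma,\ n\beta+\gamma+\alpha,\ n\gamma+\alpha+\beta)$ with $n=N\epsilon_i$. The vector $\mathbf c$ is independent of $i$, and it vanishes when $\mathbf f$ is odd. Using \eqref{eq:circle}, we find
\[
\det(D-B)=\mu\,n^2(n-3),\qquad\det(D+B)=\mu\,(n+1)(n-2)^2 .
\]
Both determinants are nonzero, since $|n|\ge5$. So if $\psi\in\cK(\phi)$, the odd part of $\mathbf f$ vanishes and its even part depends only on $\epsilon_i$. That is, $\psi=\kappa+\mathbf z\cdot E$ for some $\kappa\in\mathbb R$ and $\mathbf z\in\mathbb R^3$.

The coefficient of $E_r$ in $\av{\phi\psi}_r$ is $\kappa\,\mathbf x_r+(\one-\mathbf x)\cdot\mathbf z/N$, where $\one=(1,1,1)$. The components of $\mathbf x$ are not all equal, so $\kappa=0$. The remaining conditions are $\mathbf x\cdot\mathbf z=\one\cdot\mathbf z=0$. This proves the claim.

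\subsection{The next term of the expansion}

Define $\tau=\sigma E_1E_2E_3$. Appendix \ref{app:odd} verifies that
\begin{equation}\label{eq:rho}
J(\phi^2-1)\equiv\rho:=\tau\,(\mathbf y\cdot E)\pmod V,
\end{equation}
and that for all $\mathbf z,\tilde{\mathbf z}\in\mathbb R^3$,
\begin{equation}\label{eq:tau}
\av{\tau\,(\mathbf z\cdot E)(\tilde{\mathbf z}\cdot E)}_r=(\mathbf z\cdot\tilde{\mathbf z})\,h_{v_r}.
\end{equation}
Here $h$ is the odd $N$-periodic sequence with $h_i=1-2i/N$ for $0<i<N$. Put $M=D-B$, and define
\[
\phi_2=\rho+\chi,\qquad\chi=\sum_r\chi_r(v_r),\qquad \boldsymbol\chi(i)=(\chi_1,\chi_2,\chi_3)(i)=-N\Delta\,h_i\,M^{-1}\one .
\]
By \eqref{eq:hess} and \eqref{eq:tau}, $\phi\phi_2\in W$. Together with \eqref{eq:rho}, this gives
\[
\Phi(t,\phi+t\phi_2)=t^2\Big[\Pi_V\big(\phi_2^2+\tfrac34(\phi^4-1)\big)-\Pi_WJ(2\phi\phi_2)\Big]+O(t^3).
\]
Apply \eqref{eq:coker} with $\psi=\phi'$. Differentiating \eqref{eq:rho} gives $J(2\phi\phi')\equiv\rho'$ modulo $V$. So by \eqref{eq:skew}, the obstruction is
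\begin{equation}\label{eq:O}
\mathcal O=\av{\phi'\phi_2^2}-2\av{\rho'\phi\phi_2}+\tfrac34\av{\phi'(\phi^4-1)} .
\end{equation}

\subsection{The obstruction does not vanish}

Let $\mathbf p=(\beta\gamma,\gamma\alpha,\alpha\beta)$. Direct multiplication, using \eqref{eq:circle}, gives
\[
M\mathbf p=n\mu\one+2\mathbf p,\qquad M(\mathbf x-\one)=(n-3)\mathbf p .
\]
Therefore
\[
M^{-1}\one=\frac1{n\mu}\Big(\mathbf p+\frac{2(\one-\mathbf x)}{n-3}\Big),\qquad\one\cdot M^{-1}\one=\frac4{n(n-3)\mu}.
\]
Define
\[
S=\sum_{0<i<N}\frac{4h_i^2}{n(n-3)},\qquad n=N\epsilon_i .
\]
This constant is positive, since $n(n-3)>0$ for $|n|\geq5$. We sort the terms of \eqref{eq:O} by their degree in $\chi$.

\emph{Degree zero.} These terms are odd polynomials in $E$, because $\tau^2=1$. By \eqref{eq:conv}, $\av{E_r}=\av{E_1E_2E_3}=1/N$. So the average of such a polynomial is $1/N$ times its value at $E=\one$. Each term has a factor $\mathbf x'\cdot E$ or $\mathbf y\cdot E$, which vanishes there. These terms contribute nothing.

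\emph{Degree one.} By \eqref{eq:tau} and \eqref{eq:ids},
\[
2\av{(\phi'\rho-\phi\rho')\chi}=2(2\,\mathbf x'\cdot\mathbf y-\Delta')\,\frac1N\sum_ih_i\,\one\cdot\boldsymbol\chi(i)=-\frac{S\Delta}{\mu}\,(4+18\mu).
\]

\emph{Degree two.} Formula \eqref{eq:hess} is linear in $\mathbf x$, so
\[
\av{\phi'\chi^2}=\frac1{N^2}\sum_i\boldsymbol\chi\cdot M'\boldsymbol\chi=-\Delta^2\sum_ih_i^2\,(\one\cdot M^{-1}\one)'=\frac{S\Delta^3}{\mu^2}=-\frac{S\Delta}{\mu}\,(4+27\mu).
\]

Adding these gives
\[
\mathcal O=-\frac{S\Delta}{\mu}\,(8+45\mu).
\]
Since $\Delta^2\ge0$ forces $\mu\ge-\frac4{27}$, the last factor is positive. So $\mathcal O\ne0$ whenever $\alpha,\beta,\gamma$ are distinct. By Lemma \ref{lem:LS}(a), the mode with $\mathbf x=\frac17(3,6,-2)$ is not a limit of $N$-periodic solutions. Its line averages, multiplied by $7N$, are $4\pm3N$, $1\pm6N$ and $9\pm2N$. None of them is zero, so Lemma \ref{lem:period}(b) completes the proof of Proposition \ref{prop:odd}.

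\section{Can a test of higher order succeed?}\label{sec:words}

This section proves Theorem \ref{thm:order}. We build deformations one row of triangles at a time, with a choice of sign in each row. Certain symmetric sequences of signs close up exactly. We then alter such a sequence by an iterated commutator, so that it closes up to high order but not exactly.

\subsection{The row maps}

Consider deformations invariant under the translation $(4,-4,0)$. \emph{Row $k$} consists of the triangles with $v_3=k$. Consecutive rows meet at the nodes where $\ell_3$ has a given integer value. Each line of the first two families contains exactly one node of such an interface. The values of $\xi_1$ and $\xi_2$ at these nodes form the \emph{state} $x=(a_i,b_j)$ of the interface, a pair of four-periodic sequences. After a translation of the deformation, we may assume that $a$ and $b$ have mean zero.

Suppose the state at $\ell_3=k-\frac12$ is given, and let $c$ be the value of $\xi_3$ at a chosen node of the line $\ell_3=k$. In row $k$, the equations \eqref{eq:nodal} reduce to
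\[
\varphi=a_i+b_j+c+t\cdot\big(\text{a linear expression in the values of }q_t(\varphi)\text{ on the row}\big),\qquad\av{q_t(\varphi)}_3=0 .
\]
At $t=0$ they give
\[
c=\pm s_k(x),\qquad s_k(x)^2=1-\av{(a_i+b_j)^2}_3(k).
\]
Let $U$ be the convex open set of states where all the $s_k$ are positive. On $U$, the implicit function theorem continues each of the two solutions uniquely and analytically to small $t$.

The state at $\ell_3=k+\frac12$ is then $(a_i-t\sum q_t,\ b_j+t\sum q_t)$. Each sum runs over the two triangles of the row on the corresponding line. The new state again has mean zero. This defines analytic \emph{row maps}
\[
M_k^\pm=\id+tX_k^\pm+O(t^2),
\]
which depend only on $k$ modulo $4$. Put $T_kf(i)=\frac12\big(f(-i-k+\frac12)+f(-i-k-\frac12)\big)$. With $c=\pm s_k$, the two components of $X_k^\pm$ are
\begin{equation}\label{eq:X}
\begin{aligned}
&-2\big[a^2+2aT_kb+T_k(b^2)+2c(a+T_kb)+c^2-1\big],\\
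&\phantom{-}\ \,2\big[b^2+2bT_ka+T_k(a^2)+2c(b+T_ka)+c^2-1\big].
\end{aligned}
\end{equation}
Note that $\sum_{k\bmod4}T_kf=4\av f$. Near $x=0$,
\begin{equation}\label{eq:L}
X_k^\pm=\pm4L_k+O(|x|^2),\qquad L_k(a,b)=(-a-T_kb,\ b+T_ka),\qquad\sum_{k\bmod4}L_k=4H,
\end{equation}
where $H(a,b)=(-a,b)$.

A \emph{word} $\sw$ is a finite string of signs whose length is divisible by $4$. We use its letters in rows $\frac12,\frac32,\dots$ in turn, and write $M_\sw=\id+tX_\sw+O(t^2)$ for the composition of the row maps. Call $\sw$ \emph{balanced} if each residue class of rows modulo $4$ receives equally many $+$ and $-$ signs. For a balanced word of length $N$, summing \eqref{eq:X} gives
\begin{equation}\label{eq:bal}
X_\sw(a,b)=2N\big(\av{a^2}-a^2,\ b^2-\av{b^2}\big).
\end{equation}
With $\eta$ as in \eqref{eq:zeta}, this field vanishes on
\[
\cM=\{(\alpha\eta,\beta\eta)\in U:\ \alpha\beta\ne0\}.
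\]
At a point of $\cM$, the kernel of its derivative is the tangent plane of $\cM$. The image of its derivative is annihilated by the functional $(a,b)\mapsto\av{\eta b}$.

\subsection{Symmetric words close up exactly}

Let $\bar\sA$ be the word $\sA$ written backwards with all signs changed.

\begin{lemma}\label{lem:sym}
If $\sw=\sA\bar\sA$ is balanced, then near any point of $\cM$ there is an analytic family $x(t,p)$, $p\in\cM$, with $x(0,p)=p$ and $M_\sw x(t,p)=x(t,p)$.
\end{lemma}

\begin{proof}
The symmetry $u(x)\mapsto-u(-x)$ reverses the order of the rows and changes the sign of $c$. It acts on states by $\sR(a,b)=(-a_{-i},-b_{-j})$. Hence
\[
M_{\bar\sA}=\sR M_\sA^{-1}\sR,\qquad X_{\bar\sA}=-\sR X_\sA\sR .
\]
If both $x$ and $M_\sA x$ are fixed by $\sR$, then $M_\sw x=\sR M_\sA^{-1}\sR M_\sA x=x$.

The fixed points of $\sR$ are $x=(\alpha\eta+\alpha_1\zeta\eta,\ \beta\eta+\beta_1\zeta\eta)$. For such $x$, the condition $t^{-1}(\id-\sR)M_\sA x=0$ consists of two analytic equations, the coefficients of $\zeta$ in the two components. At $t=0$ it reads $X_\sw x=0$. By \eqref{eq:bal}, this is $\alpha\alpha_1=\beta\beta_1=0$. Since $\alpha\beta\ne0$, the implicit function theorem gives $\alpha_1,\beta_1$ as analytic functions of $(t,\alpha,\beta)$.
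\end{proof}

\subsection{Words that agree to high order}

Let $\mathsf C={+}{+}{+}{+}$, and define
\[
\sA_2={+}{+}{+}{+}\,{-}{-}{-}{-},\qquad\sB_2={+}{+}{+}{-}\,{-}{-}{-}{+},\qquad\sA_{n+1}=\sA_n\mathsf C\sB_n,\qquad\sB_{n+1}=\sB_n\mathsf C\sA_n .
\]
The words $\sA_n$ and $\sB_n$ have length $3\cdot2^n-4$. In both, every residue class of rows has the same excess $\kappa_n\ge0$ of $+$ signs over $-$ signs, with $\kappa_2=0$ and $\kappa_{n+1}=2\kappa_n+1$.

\begin{lemma}\label{lem:comm}
We have $M_{\sB_n}=M_{\sA_n}+t^nY_n+O(t^{n+1})$, where $Y_n$ is analytic on $U$ and $Y_n(0)=0$. The linear part of $Y_n$ at $0$ is a nonzero multiple of $(a,b)\mapsto\big((-1)^nT_{7/2}b,\ T_{7/2}a\big)$.
\end{lemma}

\begin{proof}
Let $P=\id+tX_P+\cdots$, $C=\id+tX_C+\cdots$ and $Q=P+t^nY+O(t^{n+1})$, with $n\ge1$. Writing $Q=G\circ P$, where $G=\id+t^nY+\cdots$, we get
\begin{equation}\label{eq:comm}
PCQ-QCP=\big((PC)G-G(PC)\big)\circ P=t^{n+1}[X_P+X_C,\,Y]+O(t^{n+2}).
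\end{equation}
Here $[X,Y]=DX\,Y-DY\,X$. For fields that vanish at $0$, the linear part of this bracket is the commutator of the linear parts.

The words $\sA_2$ and $\sB_2$ differ by exchanging their fourth and eighth letters. Apply \eqref{eq:comm} with $n=1$, $P=M^+_{7/2}$ and $Q=M^-_{7/2}$, and with $C$ the three rows between these letters. By \eqref{eq:L}, the linear part of $Y_2$ is
\[
[\,8L_{7/2}-16H,\ -8L_{7/2}\,]=128\,[H,L_{7/2}].
\]
Next apply \eqref{eq:comm} with $P=M_{\sA_n}$, $Q=M_{\sB_n}$ and $C=M_{\mathsf C}$. The linear part of $X_P+X_C$ is $16(\kappa_n+1)H$. By induction, the linear part of $Y_n$ is a nonzero multiple of $\operatorname{ad}_H^{\,n-1}L_{7/2}$, and
\[
\big(\operatorname{ad}_H^{\,n-1}L_{7/2}\big)(a,b)=2^{n-1}\big((-1)^nT_{7/2}b,\ T_{7/2}a\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

Write $N=6\cdot2^n-8+8l$. Put $\sA=\sA_n\mathsf C^l$, $\sw=\sA\bar\sA$ and $\sw'=\sB_n\mathsf C^l\bar\sA$. If $n=2$ and $N=8$, take instead $\sw=\sA_2=\mathsf C\bar{\mathsf C}$ and $\sw'=\sB_2$. In either case both words are balanced and have length $N$. Lemma \ref{lem:sym} applies to $\sw$, and
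\begin{equation}\label{eq:diff}
M_{\sw'}=M_\sw+t^nY_n+O(t^{n+1}).
\end{equation}

\emph{The choice of the mode.} Since $\av{\eta_i\eta_j}_3=-\zeta_k/2$, at the state $(\alpha\eta,\beta\eta)$ we have
\[
s_k^2=1-\alpha^2-\beta^2+\alpha\beta\zeta_k .
\]
Write $s_\pm$ for the values of $s_k$ where $\zeta_k=\pm1$. Let $y(\alpha,\beta)$ be the result of applying the functional $(a,b)\mapsto\av{\eta b}$ to $Y_n(\alpha\eta,\beta\eta)$. This function is analytic on the convex set $\alpha^2+\beta^2+|\alpha\beta|<1$. By Lemma \ref{lem:comm}, its linear part at $0$ is a nonzero multiple of $\alpha\av{\eta\,T_{7/2}\eta}=-\alpha/2$. So $y$ is nonzero on a dense open subset.

We can therefore choose $\alpha,\beta>0$, close to the boundary $s_-=0$, such that
\[
y(\alpha,\beta)\ne0,\qquad s_+>3s_->0 .
\]
Since $s_+^2-s_-^2=2\alpha\beta$, the second condition gives
\begin{equation}\label{eq:dom}
\Big(\frac{s_++s_-}2\Big)^2<\alpha\beta .
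\end{equation}
Let $p_0=(\alpha\eta,\beta\eta)$ and
\[
\phi=\alpha\eta_i+\beta\eta_j+c_k,\qquad c_k=\pm s_k,
\]
with the signs read periodically from $\sw'$. The sequence $c$ has mean zero on each residue class modulo $4$. It follows that $\av{\phi^2}_r=1$ for all $r$, so $\phi$ is normalized and consistent.

\emph{The mode extends to order $n$.} Start from the state $x(t,p_0)$ of Lemma \ref{lem:sym}, and build $N$ rows exactly, following $\sw'$. By \eqref{eq:diff}, the last state differs from the first by $O(t^n)$. Replace the last state by the first and extend periodically. Displacements are $O(t)$ times the scaled variables, so this changes the spring lengths by $O(t^{n+1})$. We obtain an $N$-periodic flex of order $n$ whose velocity is a nonzero multiple of $\phi$.

\emph{The mode is blocked.} Suppose that $(t_\nu,\varphi_\nu)\to(0,\phi)$ are $K$-periodic solutions with $t_\nu\ne0$. We may assume that $N\mid K$.

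We first show that they are eventually invariant under $(4,-4,0)$. Otherwise Lemma \ref{lem:period}(a), with $p=4$, gives a nonzero $\psi=f_i+h_j$ such that
\[
0=\av{\phi\psi}_1=\alpha\eta_if_i+\av{c_kh_j}_1,\qquad0=\av{\phi\psi}_2=\beta\eta_jh_j+\av{c_kf_i}_2 .
\]
The mean of $|c|$ is $\frac12(s_++s_-)$. Hence
\[
\alpha\|f\|_\infty\le\tfrac12(s_++s_-)\|h\|_\infty,\qquad\beta\|h\|_\infty\le\tfrac12(s_++s_-)\|f\|_\infty .
\]
By \eqref{eq:dom}, this forces $f=h=0$, a contradiction.

So the deformations have states at all interfaces. By \eqref{eq:nodal}, each $\xi_r$ is constant along lines up to $O(t_\nu)$. The states therefore converge to $p_0$, and the value of $c$ in row $k$ converges to $c_k$. By the uniqueness in the construction of the row maps, the deformations follow the word $\sw'$ for large $\nu$. Their states at $\ell_3=0$ are thus zeros of
\[
\Psi(t,x)=t^{-1}\big(M_{\sw'}^{K/N}x-x\big).
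\]
At $t=0$ this map is $K/N$ times the field \eqref{eq:bal}. By \eqref{eq:diff} and Lemma \ref{lem:sym},
\[
\Psi(t,x(t,p))=\frac KN\,t^{n-1}Y_n(p)+O(t^n).
\]
Lemma \ref{lem:LS}(a) now gives $y(\alpha,\beta)=0$, contrary to our choice. This proves Theorem \ref{thm:order}.

\section{The remaining periods, and what is left open}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The positive part is Proposition \ref{prop:four}. If $N\notin\{1,2,4\}$, then $N$ is divisible by $3$, by an odd number $N'\ge5$, or by $8$. Theorem \ref{thm:three}, Proposition \ref{prop:odd} and Theorem \ref{thm:order} provide consistent blocked modes of periods $3$, $N'$ and $8$ respectively. Such a mode is also $N$-periodic.
\end{proof}

The period in Theorem \ref{thm:order} has to grow with $n$. Greenberg's theorem \cite{Gr} implies that, for a fixed polynomial system over the convergent real power series, every solution modulo a sufficiently high power of $t$ agrees with an exact solution modulo $t^2$. So for each $N$ there is a least order $n(N)$ such that every mode coming from an $N$-periodic flex of that order comes from an $N$-periodic mechanism. In this language, we have shown that $n(N)\le2$ exactly when $N$ divides $4$, and that $n(N)>\log_2(N/6)$ when $8\mid N$.

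We have not determined the true growth of $n(N)$, nor whether it is unbounded along the odd integers. For $N\ge5$ we do not have a complete list of the modes that come from mechanisms. Theorem \ref{thm:order} shows that no expansion of fixed order can produce such a list for all $N$.

\appendix

\section{The Hessian in the four-periodic case}\label{app:four}

We show that the Hessian of $P$ is nonsingular at every solution of \eqref{eq:four} with $m\ne0$ and $w:=Z_1Z_2Z_3\ne0$. Scale so that $m=1$. Put $S_r=Z_r^2$, $\rho_r=|S_r|$ and $Y_r=(\im S_r)^2$. Eliminating $h_r=-\frac12\im S_r$ turns \eqref{eq:four} into
\begin{equation}\label{eq:w}
w=-2\rho_r-\ii S_r\im S_r\quad(r=1,2,3),\qquad\text{where } w^2=S_1S_2S_3 .
\end{equation}
Writing $w=\kappa+\ii\tau$, we have $\kappa=Y_r-2\rho_r$ and $\tau=-\re S_r\,\im S_r$. A null vector $\delta Z_r=Z_r(\varepsilon_r+\ii\delta_r)$ of the Hessian solves the linearization of \eqref{eq:w}:
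\begin{equation}\label{eq:lin}
4(w+\rho_r)\varepsilon_r-2\ii S_r^2\delta_r=w\sum_s(\varepsilon_s+\ii\delta_s).
\end{equation}

\emph{The case $\tau=0$.} Each $S_r$ is either real, with $w=-2\rho_r$, or imaginary, with $w=\rho_r^2-2\rho_r$. Their product $w^2$ is real, so zero or two of them are imaginary.

If none is, then $\rho_r=4$ and $w=-8$. If $S_2$ and $S_3$ are imaginary, then $\rho_1\rho_2\rho_3=w^2$ gives $\rho_2\rho_3=-2w$. Distinct roots of $\rho^2-2\rho-w$ would have product $-w$, so $\rho_2=\rho_3$. This leads to $(\rho_r)=(\frac49,\frac43,\frac43)$ and $w=-\frac89$.

In both cases \eqref{eq:lin} splits into its real and imaginary parts. It has a nonzero solution only if one of the sums
\[
\sum_r\frac{w}{4(w+\rho_r)},\qquad\sum_r\frac{-w}{2S_r^2}
\]
equals $1$. They are $\frac32,\frac34$ in the first case and $-\frac12,\frac74$ in the second.

\emph{The case $\tau\ne0$.} Now $Y_r>0$ and $\rho_r^2=Y_r+\tau^2/Y_r$. So each $Y_r$ is a root of
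\[
p(Y)=Y(Y-\kappa)^2-4Y^2-4\tau^2 .
\]
Moreover $S_r^2=T(Y_r)$, where $T(Y)=-(Y+\ii\tau)^2/Y$. The three roots of $p$ have product $4\tau^2$, and $p(-\ii\tau)=-\ii\tau w^2$. Hence the product of $T$ over the three roots is $w^4/4$. On the other hand, $T(Y_1)T(Y_2)T(Y_3)=w^4$. So the $Y_r$ are not all distinct.

If $Y_1=Y_2\ne Y_3$, the third root $Y'$ is real and satisfies $T(Y')=T(Y_1)/4$. This is impossible, since $\im T=-2\tau$ at every nonzero real point. Therefore $Y_r=Y$, $\rho_r=\rho$ and $S_r=\pm S$ for all $r$.

The relation $|w|^2=\rho^3$ now reads $\rho(\rho-4)(Y-\rho)=0$. If $\rho=4$, then \eqref{eq:w} gives $w=-S^2/2$. Then $w^2=\pm S^3$ forces $S=\pm4$ and $\tau=0$, a contradiction. So $Y=\rho\ne4$, and
\[
w=-\rho+\ii\tau,\qquad\tau^2=\rho^2(\rho-1),\qquad S^2=\rho^2-2\rho-2\ii\tau .
\]
Subtracting two of the equations \eqref{eq:lin} gives $2\tau(\varepsilon_r-\varepsilon_s)=S^2(\delta_r-\delta_s)$. Since $S^2$ is not real, all $\varepsilon_r$ equal some $\varepsilon$ and all $\delta_r$ equal some $\delta$. What remains is
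\[
(w+4\rho)\,\varepsilon-\ii\,(2S^2+3w)\,\delta=0 .
\]
Up to sign, the determinant of this real $2\times2$ system is
\[
\re\big[(\bar w+4\rho)(2S^2+3w)\big]=5\rho^2(\rho-4)\ne0 .
\]
So the Hessian is nonsingular.

\section{Two identities for odd periods}\label{app:odd}

Reduce $i,j,k$ modulo $N$ to the interval $(0,N)$. Their sum is then $N+\sigma/2$ or $2N+\sigma/2$. Since $E_1E_2E_3=(-1)^{i+j+k-3/2}$ for the reduced indices, $\tau=1$ in the first case and $\tau=-1$ in the second.

Of the $2N$ triangles in a period of the line $\ell_1=i$, exactly $2(N-i)$ have $\tau=1$. So $\av\tau_r=h_{v_r}$. For $r\ne s$, the function $\tau E_rE_s$ is $\sigma$ times the third component of $E$, and its line averages vanish by \eqref{eq:sigmaV}. This proves \eqref{eq:tau}.

On the circle \eqref{eq:circle}, put $f=\phi^2-1=2(\alpha\beta E_1E_2+\beta\gamma E_2E_3+\gamma\alpha E_3E_1)$. We claim that, up to a function of $i$,
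\[
J_1f=F:=\tau\big[\alpha(\beta-\gamma)E_1+\alpha\gamma E_2-\alpha\beta E_3\big].
\]
There are four kinds of step $v\to v'$ in the direction $d_1$. In each of them, $F(v')-F(v)$ and $\frac12(f(v)+f(v'))$ both equal the entry in the last column below. The last two rows use $\alpha\beta+\beta\gamma+\gamma\alpha=0$.
\[
\begin{array}{lll}
\text{step}&\text{behavior of }E\text{ and }\tau&\text{common value}\\[2pt]\hline
j\mapsto j+1,\ \ j+\frac12\notin N\mathbb Z&E_2\text{ changes sign, }\tau\text{ is unchanged}&2\alpha\gamma E_1E_3\\
k\mapsto k-1,\ \ k-\frac12\notin N\mathbb Z&E_3\text{ changes sign, }\tau\text{ is unchanged}&2\alpha\beta E_1E_2\\
j\mapsto j+1,\ \ j+\frac12\in N\mathbb Z&E_2=1,\ E_3=E_1,\ \tau:-1\to1&2\alpha\gamma(1-E_1)\\
k\mapsto k-1,\ \ k-\frac12\in N\mathbb Z&E_3=1,\ E_2=E_1,\ \tau:1\to-1&2\alpha\beta(1-E_1)
\end{array}
\]
This proves the claim. When we add the three cyclic versions of $F$, the terms $\alpha\gamma E_2-\alpha\beta E_3$ and their cyclic images cancel. What remains is \eqref{eq:rho}.

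\end{document}
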